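\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\Pc}{\mathrm{P}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\coNP}{\mathrm{coNP}}
\newcommand{\ck}{\omega_1^{\mathrm{ck}}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\wo}{\operatorname{wo}}

\title{Exactly when $\Pc_\alpha=\NP_\alpha\cap\coNP_\alpha$\\ for infinite time Turing machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deolalikar, Hamkins and Schindler proved that $\Pc\neq\NP\cap\coNP$ for infinite time Turing machines, and asked exactly which ordinal time bounds $\alpha$ satisfy $\Pc_\alpha=\NP_\alpha\cap\coNP_\alpha$. We answer this for every ordinal. The answer depends on the position of $\alpha$ relative to the admissible and the clockable ordinals. The largest solution is $\Sigma$, the supremum of the accidentally writable ordinals. We also determine when the classes can be separated by a set of natural numbers.
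\end{abstract}

\section{Introduction}

We use the three-tape infinite time Turing machines of Hamkins and Lewis \cite{HL}, with the conventions of \cite{DHS}. At a limit stage each cell takes the $\limsup$ of its earlier values, the head returns to the first column, and the machine enters the limit state. A program \emph{halts at time $t$} if the instruction executed at stage $t$ leads to a halting state (accept or reject). An ordinal is \emph{clockable} if it is a halting time on input $0$. The supremum of the clockable ordinals is $\lambda$. The supremum of the ordinals whose codes appear during computations on input $0$ is $\Sigma$.

The following classes are due to Schindler \cite{Sch}. A set $A\subseteq 2^\omega$ is in $\Pc_\alpha$ if, for some $\beta<\alpha$, it is decided by a program that halts before time $\beta$ on every input. It is in $\NP_\alpha$ if there are $\beta<\alpha$ and a \emph{verifier} halting before time $\beta$ on every pair $(x,y)$, such that $x\in A$ iff some pair $(x,y)$ is accepted. The complements of these sets form $\coNP_\alpha$. We study the equation
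\begin{equation}\tag{$E_\alpha$}
\Pc_\alpha=\NP_\alpha\cap\coNP_\alpha .
\end{equation}
The inclusion $\subseteq$ always holds.

\subsection*{Previous results}

The title theorem of Deolalikar, Hamkins and Schindler \cite{DHS} is the failure of $(E_{\omega^\omega})$. They proved that $\NP_{\omega+2}=\Sigma^1_1$ (their Theorem 2), and the following.
\begin{itemize}
\item[(K1)] $(E_\alpha)$ holds if $\alpha\le\omega+1$, or if $\alpha$ begins a gap in the clockable ordinals (Theorems 20 and 17).
\item[(K2)] $(E_\alpha)$ fails if $\omega+2\le\alpha<\ck$, or if $\alpha\ge\Sigma+2$ (Theorems 10 and 23).
\item[(K3)] $(E_\alpha)$ fails if $[\nu,\alpha]$ consists of clockable ordinals for some infinite $\nu$ with $\nu+2\le\alpha$ (Corollary 12). It holds at $\beta+1$ if $\beta$ begins a gap and is not a limit of non-clockable ordinals (Theorem 17).
\end{itemize}
All their separating sets are sets of natural numbers. These results leave open the ends of gaps and their successors, the interiors of gaps, and the interval $(\lambda,\Sigma+1]$. Their Question 14 asks whether $(E_\alpha)$ fails for every clockable $\alpha\ge\omega+2$. Their Question 19 asks exactly which ordinals satisfy $(E_\alpha)$.

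Welch \cite{Wb} later proved two bounding lemmas. If all halting times of a total program are at most a countable admissible $\mu$, then they are bounded below $\mu$. If a program halts before $\omega_1^x$ on each input $x$, then its halting times are bounded below $\ck$. Carl, Schlicht and Welch \cite{CSW} showed that the supremum of the countable decision times of total programs is the least stable ordinal. To my knowledge, Question 19 has remained open.

\subsection*{New results}

Throughout, \emph{admissible} means admissible and greater than $\omega$, and $\xi^+$ is the least admissible ordinal above $\xi$. For $\alpha\ge\ck$, let $\mu(\alpha)$ be the largest ordinal $\mu\le\alpha$ that is admissible or a limit of admissibles. The interval $[\mu,\mu^+)$ contains $\alpha$, and we call it the \emph{block} of $\alpha$.

\begin{main}\label{A}
$\Pc_\alpha=\NP_\alpha\cap\coNP_\alpha$ if and only if either $\alpha\le\omega+1$, or $\ck\le\alpha\le\Sigma$ and one of the following holds, where $\mu=\mu(\alpha)$:
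\begin{itemize}
\item[\rm(a)] $\alpha=\mu$;
\item[\rm(b)] $\mu$ is admissible and $\alpha\le\mu+\omega+1$;
\item[\rm(c)] no ordinal in $[\mu,\mu^+)$ is clockable.
\end{itemize}
\end{main}

Call an ordinal \emph{$\Sigma^1_1$-minimal} if it is the least order type of a well-order in some lightface $\Sigma^1_1$ set. Outside the range of the next theorem, every failure of $(E_\alpha)$ is witnessed by a set of natural numbers, by \cite{DHS}.

\begin{main}\label{B}
Suppose that $\ck\le\alpha\le\Sigma+1$ and that $(E_\alpha)$ fails. Then $(\NP_\alpha\cap\coNP_\alpha)\setminus\Pc_\alpha$ contains a set of natural numbers if and only if there is a $\Sigma^1_1$-minimal $\kappa$ with $\mu(\alpha)\le\kappa$ and $\kappa+1<\alpha$.
\end{main}

Theorem \ref{A} answers Questions 14 and 19 of \cite{DHS}. It lowers the threshold $\Sigma+2$ in (K2) to $\Sigma+1$ and shows that this is optimal. It also gives failures of $(E_\alpha)$ inside gaps; see Section \ref{sec:cons}. Theorem \ref{B} shows that some of the new separations, including the one at $\Sigma+1$, cannot be obtained from sets of natural numbers.

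Case (b) rests on a small extension of Welch's bounding lemmas. The main work is to show that (a)--(c) are the only sources of equality. For this we use the model-checking verifiers of Hamkins and Welch \cite{HW} together with two new $\Pi^1_1$ diagonal sets (Propositions \ref{diag} and \ref{simple}).

\section{Preliminaries}

Pointclasses are lightface. We identify a linear order on a subset of $\omega$ with the real coding it. The set of well-orders is $\WO$, and $|y|$ is the order type of $y\in\WO$. For a linear order $z$, let $\wo(z)$ be the order type of its largest well-ordered initial segment. An ordinal is \emph{additively closed} if it is a power of $\omega$. If $\beta\ge\ck$ is additively closed, then $\omega\cdot\beta=\beta$, and hence $\omega^2\cdot t<\beta$ for all $t<\beta$.

A \emph{run along} a linear order $z$ assigns configurations to the points of $z$, obeying the initial, successor and limit rules. A halted machine stays halted. Being a run is an arithmetic condition, and on the well-ordered part of $z$ a run is the true computation. Arithmetic sets are decidable in time bounded below $\omega^\omega$ \cite{HL}.

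A \emph{model} is a countable $\omega$-model $M$ of KP with Infinity. Its well-founded part, which we identify with a transitive set, is admissible by the truncation lemma \cite{Bar}. So the height $o(M)$ of this part is admissible, and $o(M)\ge\omega_1^x$ for every real $x\in M$. Below $o(M)$, the model is correct about computations, about the levels of $L$, and about satisfaction in those levels. A statement of the form ``some model contains $x$ and has an ordinal $c\cong y$ satisfying $\chi(x,c)$'' is $\Sigma^1_1$ in $(x,y)$.

We use these classical facts \cite{Bar,Sa}. A well-founded tree in an admissible set has a rank function in that set. Every countable admissible ordinal is $\omega_1^z$ for some real $z$ (Sacks). Every $\Sigma^1_1(z)$ subset of $\WO$ is bounded below $\omega_1^z$. If $R\subseteq2^\omega\times\omega$ is $\Pi^1_1(z)$ and $\forall x\,\exists i\,R(x,i)$, then $R$ has a $\Delta^1_1(z)$ choice function.

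We also use three facts about the machines.
\begin{itemize}
\item[(F1)] (Welch \cite{We,Wc}.) $\Sigma$ is the least ordinal such that $L_\zeta\prec_{\Sigma_2}L_\Sigma$ for some $0<\zeta<\Sigma$. It is a countable limit of admissibles and is not admissible. The ordinal $\lambda<\Sigma$ is admissible, and $L_\lambda\prec_{\Sigma_1}L_\Sigma$.
\item[(F2)] No admissible ordinal is clockable \cite{HL}. Every ordinal that begins a gap is admissible, and a clockable $\gamma$ has a code that is writable by time $\gamma+\omega$ (Welch \cite{Wc}; see \cite[Lemma 15, Theorem 16]{DHS}).
\item[(F3)] (The theory machine of Friedman and Welch \cite{FW}; see also \cite[Lemma 1.6]{Wv}.) Some program on input $0$ produces in turn, for $0<\eta<\Sigma$, a code for Jensen's level $(J_\eta,\in)$ and its $\Sigma_2$-theory. The $\eta$th output is produced at stage $\omega^2\cdot(\eta+1)$.
\end{itemize}
By (F2), if $\gamma$ is infinite and clockable, then $\gamma^+$ begins a gap. Moreover, every ordinal below $\gamma^+$ has a code that is writable before time $\gamma^+$, because it has a code recursive in any given code for $\gamma$.

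\begin{lemma}\label{search}
There is a program $s$ with the following property. If $\varphi$ is a $\Sigma_1$ sentence and $\nu\le\Sigma$ is admissible or a limit of admissibles, then $s$ halts on $\varphi$ before time $\nu$ iff $L_\nu\models\varphi$. In particular, a block $[\mu,\mu^+)$ below $\Sigma$ contains a clockable ordinal if some $\Sigma_1$ sentence holds in $L_{\mu^+}$ and fails in $L_\mu$.
\end{lemma}

\begin{proof}
Run the theory machine, and halt when $\varphi$ belongs to one of the theories it produces. This works because $J_\nu=L_\nu$ and $\nu$ is closed under ordinal addition and multiplication.
\end{proof}

\begin{lemma}\label{levels}
{\rm(i)} Let $\tau$ be a limit ordinal and $x\in L_\tau$ a real. The computation of any program on $x$ through stage $t$ belongs to $L_{\tau+\omega\cdot(t+1)}$. If $x\in\WO$ and $t\le|x|$, then so does the enumeration of the first $t$ elements of $x$.

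{\rm(ii)} Let $\alpha$ be additively closed, with $\ck\le\alpha\le\Sigma$. Then $L_\alpha$ contains all computations of length less than $\alpha$ on its reals. For each $\nu<\alpha$, it contains a code for $\nu$ and the isomorphism of that code with $\nu$.
\end{lemma}

\begin{proof}
Part (i) is an induction on $t$. A successor step costs finitely many levels. At a limit $t$, the union of the earlier sequences is definable over $L_{\tau+\omega\cdot t}$. Part (ii) follows from (i), since by (F3) a code for $\nu$ is arithmetic in a real produced on input $0$ before time $\alpha$.
\end{proof}

\section{The equalities}

The \emph{decision time} of a total program is the supremum of its halting times over all inputs. For a verifier, the inputs are all pairs. Part (i) of the next lemma is Welch's bounding lemma \cite{Wb}, with ``by time $\mu$'' weakened to ``before time $\mu+\omega$''. Part (ii) is a local form of the reflection argument used in \cite{CSW} to bound decision times.

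\begin{lemma}\label{bound}
Let $p$ be a total program with decision time $d$.
\begin{itemize}
\item[\rm(i)] If $\mu$ is countable and admissible, and $p$ always halts before time $\mu+\omega$, then $d<\mu$.
\item[\rm(ii)] If $\ck\le d<\Sigma$, then the block of $d$ contains a clockable ordinal.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Choose $z$ with $\omega_1^z=\mu$. We claim that $p$ halts on each input $x$ before time $\omega_1^{x\oplus z}$. Otherwise $\omega_1^{x\oplus z}=\mu$, and $p$ halts on $x$ at time $\mu+n$ for some finite $n$. From stage $\mu$ on, it reads only the first $n+1$ columns. Divide the cells of these columns into sets $C_0$ and $C_1$ according to their values at stage $\mu$.

Choose $\xi_0<\mu$ such that the cells of $C_0$ are $0$ throughout $[\xi_0,\mu)$. Let $\xi_{k+1}>\xi_k$ be least such that each cell of $C_1$ shows $1$ at some stage in $(\xi_k,\xi_{k+1}]$. This is a $\Sigma_1$ recursion in the admissible set $L_\mu[x\oplus z]$, so $\xi=\sup_k\xi_k<\mu$. The state, the head position and the first $n+1$ columns are the same at $\xi$ as at $\mu$. So $p$ halts at time $\xi+n<\mu$, a contradiction. This proves the claim.

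Let $R(x,i)$ say that the $i$th relation recursive in $x\oplus z$ is a well-order, and that every run of $p$ on $x$ along it halts. This is $\Pi^1_1(z)$, and $\forall x\,\exists i\,R(x,i)$ by the claim. The well-orders selected by a $\Delta^1_1(z)$ choice function form a $\Sigma^1_1(z)$ set. They are therefore bounded below $\mu$, and so $d<\mu$.

(ii) Let $\mu=\mu(d)$, so that $\mu^+<\Sigma$. The statement ``on some input, $p$ has a non-halting run along $w$'' is $\Sigma^1_1$. It is thus equivalent to the ill-foundedness of a tree $T_w$ that is uniformly recursive in $w$. Consider the $\Sigma_1$ sentence
\begin{quote}
there are an ordinal $\rho$, a linear order $w$, an isomorphism $w\cong\rho+1$, and a rank function for $T_w$.
\end{quote}
It holds in $L_{\mu^+}$ with $\rho=d$, by Lemma \ref{levels}(ii) and admissibility. Every witness has $\rho\ge d\ge\mu$, so it fails in $L_\mu$. Now apply Lemma \ref{search}.
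\end{proof}

\begin{prop}\label{equal}
If $\ck\le\alpha\le\Sigma$ and one of {\rm(a)--(c)} holds, then $(E_\alpha)$ holds.
\end{prop}

\begin{proof}
Let $A\in\NP_\alpha\cap\coNP_\alpha$. Let $d$ be the maximum of $\omega$ and the decision times of the two verifiers, so that $d<\alpha$. Then $d<\mu$. This is immediate in case (a), follows from Lemma \ref{bound}(i) in case (b), and follows from Lemma \ref{bound}(ii) in case (c). Hence $d^+\le\mu\le\alpha$.

There is an infinite clockable $\gamma$ with $\gamma^+=d^+$: take $\gamma=\omega$ if $d<\ck$, and use Lemma \ref{bound}(ii) otherwise. So $d^+$ begins a gap. By (K1),
\[
A\in\NP_{d^+}\cap\coNP_{d^+}=\Pc_{d^+}\subseteq\Pc_\alpha.\qedhere
\]
\end{proof}

Call $\alpha$ \emph{critical} if either $\alpha=\Sigma+1$, or $\ck\le\alpha\le\Sigma$ and (a)--(c) all fail. By (K1), (K2) and Proposition \ref{equal}, Theorem \ref{A} will follow once we show that $(E_\alpha)$ fails at every critical ordinal.

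\section{Fast verification of well-orders}

A verifier must meet its time bound on every witness, so it cannot test an arbitrary order for well-foundedness. Inside a gap it also has no clock with which to cut the test short. We will instead ask the witness to include an order whose well-ordered part cannot be too long.

\begin{definition}
A \emph{gauge} for $\beta\ge\ck$ is a $\Sigma^1_1$ set $G$ of linear orders that contains a well-order of type $\beta$, and such that every $z\in G$ is of one of these kinds:
\begin{enumerate}
\item a well-order of type $\beta$;
\item a well-order of type less than $\mu(\beta)$;
\item an ill-founded order such that $\wo(z)$ is admissible and $\wo(z)\le\mu(\beta)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{gauge}
If the block of $\beta$ contains a clockable ordinal, or if $\beta=\Sigma$, then $\beta$ has a gauge.
\end{lemma}

\begin{proof}
Let $\mu=\mu(\beta)$. In the first case, (F2) gives a program $q$ that halts on input $0$ before time $\mu^+$ and outputs a code for $\beta$. Let $\chi(b)$ say that $q$ halts on $0$ with output isomorphic to the ordinal $b$. If $\beta=\Sigma$, let $\chi(b)$ say, as in \cite{HW}, that $b$ is the least ordinal with $L_a\prec_{\Sigma_2}L_b$ for some $0<a<b$.

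Let $G$ consist of the orders isomorphic to an ordinal $b$ of a model $M\models\chi(b)$. This set is $\Sigma^1_1$, and the model $L_{\mu^+}$ supplies a member of type $\beta$. Consider any such $M$ and $b$. If $o(M)>\mu$, then $o(M)\ge\mu^+$. So $M$ is correct about the computation of $q$, or about $\Sigma$, and $b$ has type $\beta$. If $o(M)\le\mu$, then $b$ is of kind 2 if it is standard, and of kind 3 otherwise.
\end{proof}

We need the count-through algorithm of \cite{HL} with exact timing, so we give the details.

\begin{lemma}\label{count}
Let $R$ be an arithmetic set of inputs. Suppose that each $v\in R$ uniformly Turing computes a linear order $I_v$ such that $t_v=\wo(I_v)$ is a nonzero limit ordinal. There is a program that accepts $v$ iff $v\in R$ and $I_v\in\WO$, and that halts at a time at most
\[
\begin{cases}
\omega^\omega & \text{if } v\notin R,\\
\omega^\omega+\omega\cdot t_v & \text{if } v\in R \text{ and } I_v\in\WO,\\
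\omega^\omega+\omega\cdot t_v+\omega & \text{if } v\in R \text{ and } I_v\notin\WO.
\end{cases}
\]
\end{lemma}

\begin{proof}
Save the first input bit elsewhere, and use the first cells of the three tapes as flags $X,Y,Z$, initially $0$. To \emph{flash} a flag is to set it to $1$ and then back to $0$. First decide whether $v\in R$ without touching the flags, and reject if $v\notin R$.

Then perform rounds $i=0,1,\dots$ of $\omega$ steps each, erasing the elements of $I_v$ in order. Erasures are recorded permanently on a separate track. Other work cells are initialized when first needed in a round. Round $i$ is as follows.
\begin{enumerate}
\item Clear the flags and flash $X$.
\item If $i$ is a successor, erase the element marked in the previous round. Flash $Y$ if it was the numerically least unerased element.
\item Scan $n=0,1,2,\dots$, clearing old marks and keeping a mark on the $I_v$-least unerased element scanned so far. Flash $Z$ whenever the mark moves.
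\end{enumerate}
At the end of a single round we have $X=Y=0$. At that point $Z=1$ iff the unerased elements have no least member, and if $Z=0$ then exactly the least member is marked.

After a limit number $j$ of rounds we have $X=1$, so the program can tell the two kinds of limit stage apart. Exactly the first $j$ elements have then been erased. If some number $n$ remains, then $Y$ was flashed at most $n$ times, so $Y=0$. If none remains, then at every earlier stage the numerically least unerased element was still to be erased, causing a later flash. So $Y=1$.

In the limit state, the program rejects at once if $X=0$ and $Z=1$, accepts at once if $X=Y=1$, and otherwise continues. It therefore accepts after exactly $t_v$ rounds if $I_v\in\WO$, and rejects after exactly $t_v+1$ rounds if not.
\end{proof}

\begin{definition}
$C(\delta)$ is the class of sets $A$ for which there is a $\Sigma^1_1$ relation $S$ such that, for all $x$,
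\[
x\in A\iff\exists y\in\WO\ S(x,y)\iff\exists y\in\WO\ \bigl(|y|<\delta\wedge S(x,y)\bigr).
\]
\end{definition}

These classes increase with $\delta$. Let $\widehat\xi$ denote the least additively closed ordinal $\ge\xi$.

\begin{lemma}\label{key}
If $\alpha$ is critical and $\mu(\alpha)\le\xi<\alpha$, then $C(\widehat\xi\,)\subseteq\NP_\alpha$.
\end{lemma}

\begin{proof}
Let $\mu=\mu(\alpha)$, and let $\beta$ be the largest additively closed ordinal $\le\xi$. Then $\mu(\beta)=\mu$. We have $\widehat\xi=\beta$ if $\xi=\beta$, and $\widehat\xi=\beta\cdot\omega$ otherwise. By Lemma \ref{gauge}, $\beta$ has a gauge $G$; note that $\beta=\Sigma$ if $\alpha=\Sigma+1$. We say that we are in the \emph{strict case} if $\xi=\beta$ and $\beta$ is not admissible.

Let $A\in C(\widehat\xi\,)$ via $S$. A witness for $x$ consists of the following.
\begin{itemize}
\item Linear orders $y$ and $z$, with reals witnessing the $\Sigma^1_1$ statements $S(x,y)$ and $z\in G$.
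\item A nonempty initial segment $I$ of $z$ with no last element. In the strict case we require $I\ne z$.
\item A number $n$, and an order embedding of $y$ into the sum of $n$ copies of $I$.
\end{itemize}
These requirements are arithmetic. They imply that $t=\wo(I)$ is a nonzero limit ordinal, since $t=\wo(z)$ is admissible when $I$ is ill-founded. The verifier uses Lemma \ref{count} to check the requirements and to test whether $I\in\WO$.

If the verifier accepts, then $y\in\WO$ and $S(x,y)$, so $x\in A$. Conversely, let $x\in A$. Choose $y\in\WO$ with $S(x,y)$ and $|y|<\widehat\xi$, and choose $z\in G$ of type $\beta$. In the strict case take $I$ of type $|y|+\omega<\beta$. Otherwise take $I=z$, which suffices because $|y|<\beta\cdot\omega$. This gives an accepted witness.

It remains to bound the time on all witnesses. Those that fail the arithmetic check are rejected by time $\omega^\omega<\beta$. If $I\in\WO$, then $t\le\beta$, and the time is at most $\omega^\omega+\omega\cdot t\le\beta$. In the strict case we have $t<\beta$, because either $z$ has type $\beta$ and $I$ is proper, or $\wo(z)<\beta$. So in that case the time is less than $\beta$. If $I\notin\WO$, then $t\le\mu$ is admissible, and the time is at most $t+\omega$. This is less than $\beta$ unless $\beta$ is admissible. We conclude as follows.
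\begin{itemize}
\item In the strict case, the verifier always halts before $\beta=\xi<\alpha$.
\item If $\beta<\xi$ and $\beta$ is not admissible, it always halts before $\beta+1\le\xi<\alpha$.
\item If $\beta$ is admissible, then $\beta=\mu$, and it always halts before $\mu+\omega+1$. This is less than $\alpha$ because (b) fails.
\end{itemize}
In each case $A\in\NP_\alpha$.
\end{proof}

\section{The separations}

In this section $\alpha$ is critical and $\mu=\mu(\alpha)$, so $\mu<\alpha<\mu^+$. Recall that $\Pi^1_1\subseteq\coNP_\alpha$. We identify programs with their indices $e$.

\begin{prop}\label{diag}
If $\alpha$ is not additively closed, then some $\Pi^1_1$ set belongs to $\NP_\alpha\setminus\Pc_\alpha$.
\end{prop}

\begin{proof}
We first choose $\xi\in[\mu,\alpha)$ with $\alpha\le\widehat\xi+1$. If $\alpha$ is a successor, let $\xi$ be its predecessor. If $\alpha$ is a limit, let $\xi=\beta+1$, where $\beta$ is the largest additively closed ordinal below $\alpha$. Put $\delta=\widehat\xi$. Then $\delta$ is in the block of $\alpha$, and $\delta=\Sigma$ if $\alpha=\Sigma+1$. So $\delta$ has a gauge, which we write as $\{z:\exists m\,G_0(z,m)\}$ with $G_0$ arithmetic. Define
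\[
H=\{\langle e,z,m\rangle : G_0(z,m),\text{ and $e$ rejects $\langle e,z,m\rangle$ at a time less than }\wo(z)\}.
\]

\emph{$H\in\NP_\alpha$.} For $x=\langle e,z,m\rangle$, let $S(x,y)$ say that $G_0(z,m)$ holds and that, for some point $a$ of $z$, the order $y$ is isomorphic to $\{c:c<_za\}$ and $e$ has a rejecting run on $x$ along $\{c:c\le_za\}$. This is $\Sigma^1_1$. For $y\in\WO$ it holds exactly when $G_0(z,m)$, $|y|<\wo(z)$, and $e$ rejects $x$ at a time at most $|y|$. Since $G_0(z,m)$ implies $\wo(z)\le\delta$, we get $H\in C(\delta)$. Apply Lemma \ref{key}.

\emph{$H$ is $\Pi^1_1$.} Call an initial segment of $z$ a \emph{cut} if its complement has no least element. The complement may be empty. The well-ordered part of $z$ is a cut, and it is contained in every cut. Hence, if $G_0(z,m)$ holds, then $x=\langle e,z,m\rangle$ is outside $H$ iff $e$ has a non-rejecting run on $x$ along some cut of $z$. This condition is $\Sigma^1_1$.

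\emph{$H\notin\Pc_\alpha$.} Otherwise, since $\alpha\le\delta+1$, some program $e$ decides $H$ and always halts before time $\delta$. Choose $(z,m)$ satisfying $G_0$, with $z$ of type $\delta$. Then $\langle e,z,m\rangle\in H$ iff $e$ rejects $\langle e,z,m\rangle$, a contradiction.
\end{proof}

The next argument is a variant of \cite[Lemma 22]{DHS}.

\begin{prop}\label{integers}
Suppose that $\kappa$ is $\Sigma^1_1$-minimal, $\mu\le\kappa$ and $\kappa+1<\alpha$. Then some set of natural numbers belongs to $(\NP_\alpha\cap\coNP_\alpha)\setminus\Pc_\alpha$.
\end{prop}

\begin{proof}
The hypothesis excludes $\alpha=\Sigma+1$, so $\alpha$ has a gauge $G$. Let $Q$ be a $\Sigma^1_1$ set whose shortest well-order has type $\kappa$. By diagonalization, the set
\[
K=\{e: e\text{ rejects }e\text{ before time }\alpha\}
\]
is not in $\Pc_\alpha$.

Let $S(e,y)$ say that $y\in Q$ and that there is $z\in G$ such that $y$ is isomorphic to the set of predecessors of a point of $z$, and $e$ has a rejecting run on $e$ along $z$. Suppose that $y\in\WO$ and $S(e,y)$. Then $\wo(z)>|y|\ge\kappa\ge\mu$. So $z$ is a well-order of type $\alpha$, and $e\in K$. Conversely, if $e\in K$, then $S(e,y)$ holds for any $y\in Q$ of type $\kappa$. Thus $K\in C(\kappa+1)$.

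The same argument with ``non-rejecting'' in place of ``rejecting'' applies to $\omega\setminus K$. Adding the arithmetic disjunct ``the input is not a natural number'' gives $2^\omega\setminus K\in C(\kappa+1)$. Now apply Lemma \ref{key} with $\xi=\kappa+1$.
\end{proof}

In the remaining case, the absence of $\Sigma^1_1$-minimal ordinals makes first-order statements about levels of $L$ between $\mu$ and $\alpha$ reflect below $\mu$. We exploit this in the manner of Post's simple set: for each program, we put into our set the first suitable inputs that the program is seen to reject.

\begin{prop}\label{simple}
Suppose that $\alpha$ is additively closed and that $[\mu,\alpha)$ contains no $\Sigma^1_1$-minimal ordinal. Then some countable $\Pi^1_1$ set belongs to $\NP_\alpha\setminus\Pc_\alpha$.
\end{prop}

\begin{proof}
Here $\alpha\le\Sigma$, and the block of $\alpha$ contains a clockable ordinal. For a sentence $\varphi$ of set theory, let $\ell(\varphi)$ be the least limit ordinal $\eta>\omega$ with $L_\eta\models\varphi$, if there is one. Each $\ell(\varphi)$ is $\Sigma^1_1$-minimal. To see this, take the set of orders isomorphic to a limit ordinal $c>\omega$ of a model that satisfies ``$L_c\models\varphi$''.

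Some value of $\ell$ is at least $\mu$: use the sentence asserting that $q$ has a halting computation on $0$, where $q$ clocks an ordinal $\ge\mu$. Let $\theta=\ell(\varphi_0)$ be the least value of $\ell$ that is at least $\mu$. By the hypothesis and the choice of $\theta$,
\begin{equation}\label{theta}
\theta\ge\alpha,\qquad\text{and}\qquad \ell(\varphi)<\theta\ \Longrightarrow\ \ell(\varphi)<\mu .
\end{equation}

Call a real $x$ an \emph{$e$-trap at $\eta$} if the following hold.
\begin{itemize}
\item $\eta=\eta'+\omega$ for some infinite $\eta'$.
\item $L_\eta$ contains $x$, an isomorphism of $x$ with an ordinal $\nu$, and a rejecting computation of $e$ on $\langle e,x\rangle$.
\item No admissible ordinal lies strictly between $\nu$ and $\eta$.
\end{itemize}
In this situation $\eta$ is not admissible, so
\begin{equation}\label{small}
|x|<\eta<|x|^+\le\omega_1^x .
\end{equation}
For each $e$ there is a sentence $\psi_e$ such that, for limit $\eta>\omega$, we have $L_\eta\models\psi_e$ iff there is an $e$-trap at $\eta$. Define
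\[
B=\{\langle e,x\rangle:\ell(\psi_e)\text{ exists},\ \ell(\psi_e)<\theta,\text{ and $x$ is an $e$-trap at }\ell(\psi_e)\}.
\]
This set is countable.

Let $R(e,x,\eta)$ say that $x$ is an $e$-trap at $\eta$, that there is no $e$-trap at a smaller ordinal, and that $\varphi_0$ fails in $L_\rho$ for all limit $\rho$ with $\omega<\rho\le\eta$. Then $\langle e,x\rangle\in B$ iff $\exists\eta\,R(e,x,\eta)$. The formula $R$ has no further parameters and refers only to the levels of $L$ up to $\eta$. So it is absolute for every model $M$ with $x\in M$ and $\eta<o(M)$. By \eqref{theta}, $R(e,x,\eta)$ implies $\eta<\mu$.

\emph{$B\in\NP_\alpha$.} Let $S(\langle e,x\rangle,y)$ say that some model containing $x$ has an ordinal $c\cong y$ and satisfies $R(e,x,c)$. This is $\Sigma^1_1$. For $y\in\WO$ it is equivalent to $R(e,x,|y|)$. Thus $B\in C(\mu)$, and Lemma \ref{key} applies with $\xi=\mu$.

\emph{$B$ is $\Pi^1_1$.} We claim that $\langle e,x\rangle\in B$ iff every model containing $x$ satisfies $\exists\eta\,R(e,x,\eta)$. The forward direction follows from \eqref{small}, because every such model has $o(M)\ge\omega_1^x$. For the converse, use any transitive model containing $x$.

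\emph{$B\notin\Pc_\alpha$.} Suppose that $e$ decides $B$ and always halts before time $\alpha$. By Lemma \ref{levels}(ii), choose a code $x\in L_\alpha$ for $\mu$. Every $\langle e,x'\rangle\in B$ has $|x'|<\mu$, so $e$ rejects $\langle e,x\rangle$. By the same lemma, $x$, its isomorphism with $\mu$, and this rejecting computation all lie in some $L_{\eta'}$ with $\eta'<\alpha$. Since $\eta'+\omega<\alpha<\mu^+$, the real $x$ is an $e$-trap at $\eta'+\omega$. Hence $\ell(\psi_e)$ exists, and $\ell(\psi_e)<\alpha\le\theta$.

Let $x_0$ be an $e$-trap at $\ell(\psi_e)$. Then $\langle e,x_0\rangle\in B$, and yet $e$ rejects $\langle e,x_0\rangle$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $\alpha$ be critical. If $\alpha$ is not additively closed, Proposition \ref{diag} applies. Otherwise $\alpha$ is a limit ordinal. Then Proposition \ref{integers} applies if $[\mu,\alpha)$ contains a $\Sigma^1_1$-minimal ordinal, and Proposition \ref{simple} applies if it does not. So $(E_\alpha)$ fails. All non-critical ordinals are covered by (K1), (K2) and Proposition \ref{equal}.
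\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By Theorem \ref{A}, $\alpha$ is critical. One direction is Proposition \ref{integers}. For the other, suppose that no $\Sigma^1_1$-minimal $\kappa$ satisfies $\mu\le\kappa$ and $\kappa+1<\alpha$. Let $A\subseteq\omega$, and let $p_1$ and $p_0$ be verifiers for $A$ and its complement that always halt before some $\beta<\alpha$. We show that $A\in\Pc_\alpha$.

Fix $n\in\omega$. Let $i=1$ if $n\in A$, and $i=0$ otherwise. Let $\kappa$ be the least time at which $p_i$ accepts some pair $(n,y)$. Let $Q$ be the $\Sigma^1_1$ set of orders $u$ such that, for some $y$, the program $p_i$ has an accepting run on $(n,y)$ along $u+1$. Then $Q$ shows that $\kappa$ is $\Sigma^1_1$-minimal. As $\kappa+1\le\beta<\alpha$, we get $\kappa<\mu$, and hence $\kappa^+\le\mu$.

The ordinal $\kappa^+$ is also $\Sigma^1_1$-minimal. To see this, take the orders isomorphic to $\mathrm{Ord}^M$ for a model $M$ that has an ordinal isomorphic to a member of $Q$. If $\kappa^+=\mu$, then $\mu$ is admissible and $\Sigma^1_1$-minimal, and $\mu+1<\alpha$ because (b) fails. This contradicts our assumption. So $\kappa^+<\mu$.

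By Lemma \ref{levels}(ii), $L_{\kappa^+}$ contains a code for $\kappa+1$. The reals $y$ such that $p_i$ accepts $(n,y)$ by time $\kappa$ are therefore the projections of the branches of a tree in $L_{\kappa^+}$. The leftmost branch is definable over $L_{\kappa^+}$, since a node fails to extend to a branch iff the tree above it has a rank function in $L_{\kappa^+}$. So some such $y$ lies in $L_\mu$. By Lemma \ref{levels}(ii), the accepting computation lies in $L_\mu$ too.

Thus exactly one of the two $\Sigma_1$ sentences ``$p_j$ accepts $(n,y)$ for some $y$'', for $j=0,1$, is true, and it is true in $L_\mu$. On input $n$, search for both sentences as in Lemma \ref{search} and answer accordingly. Reject inputs that are not natural numbers. This program decides $A$ and always halts before time $\mu$. Hence $A\in\Pc_{\mu+1}\subseteq\Pc_\alpha$.
\end{proof}

\section{Consequences}\label{sec:cons}

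\paragraph{The exact threshold.}
Condition (c) holds throughout $[\lambda,\Sigma]$. So $(E_\alpha)$ holds for $\lambda\le\alpha\le\Sigma$, and it fails for every $\alpha>\Sigma$. By Theorem \ref{B}, no set of natural numbers witnesses the failure at $\Sigma+1$.

\paragraph{Clockable bounds.}
If $\mu$ is admissible, then no ordinal in $[\mu,\mu+\omega)$ is clockable, by the argument in Lemma \ref{bound}(i). Hence a clockable $\alpha\ge\omega+2$ satisfies $(E_\alpha)$ iff it is a limit of admissibles, or is $\mu+\omega$ or $\mu+\omega+1$ for an admissible $\mu$. This answers Question 14 of \cite{DHS}. In particular, equality holds at $\ck+\omega$ and $\ck+\omega+1$, the two instances singled out there. (The ``gap-ending'' exceptions in \cite[Corollary 12]{DHS} must be read as including clockable limits of gaps, as the proof given there requires.)

\paragraph{Failure inside a gap.}
Let $\mu$ be the least admissible ordinal with $L_\mu\prec_{\Sigma_1}L_{\mu\cdot2}$. By (F1) it exists and $\mu\le\lambda$. A halting computation on input $0$ of length less than $\mu\cdot2$ lies in $L_{\mu\cdot2}$ by Lemma \ref{levels}(i), and hence in $L_\mu$. So no ordinal in $[\mu,\mu\cdot2)$ is clockable.

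The $\Sigma_1$ sentence asserting that such an admissible ordinal exists holds in $L_{\mu^+}$ and fails in $L_\mu$. By Lemma \ref{search}, the block of $\mu$ contains a clockable ordinal. Thus, within a single gap, $(E_\alpha)$ holds for $\mu\le\alpha\le\mu+\omega+1$ and fails for $\mu+\omega+2\le\alpha<\mu\cdot2$.

\begin{thebibliography}{99}

\bibitem{Bar} J. Barwise, \emph{Admissible Sets and Structures}, Springer, 1975.

\bibitem{CSW} M. Carl, P. Schlicht and P. D. Welch, Decision times of infinite computations, \emph{Notre Dame J. Formal Logic} 63 (2022); arXiv:2011.04942.

\bibitem{DHS} V. Deolalikar, J. D. Hamkins and R. Schindler, $\Pc\ne\NP\cap\text{co-}\NP$ for infinite time Turing machines, \emph{J. Logic Comput.} 15 (2005), 577--592. Numbering follows arXiv:math/0307388.

\bibitem{FW} S.-D. Friedman and P. D. Welch, Two observations regarding infinite time Turing machines, in \emph{BIWOC: Bonn International Workshop on Ordinal Computability}, workshop report (I. Dimitriou, ed.), Bonn, 2007.

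\bibitem{HL} J. D. Hamkins and A. Lewis, Infinite time Turing machines, \emph{J. Symbolic Logic} 65 (2000), 567--604.

\bibitem{HW} J. D. Hamkins and P. D. Welch, $\Pc^f\ne\NP^f$ for almost all $f$, \emph{Math. Logic Quart.} 49 (2003), 536--540.

\bibitem{Sa} G. E. Sacks, \emph{Higher Recursion Theory}, Springer, 1990; and Countable admissible ordinals and hyperdegrees, \emph{Adv. Math.} 20 (1976), 213--262.

\bibitem{Sch} R. Schindler, $\Pc\ne\NP$ for infinite time Turing machines, \emph{Monatsh. Math.} 139 (2003), 335--340.

\bibitem{We} P. D. Welch, The length of infinite time Turing machine computations, \emph{Bull. London Math. Soc.} 32 (2000), 129--136.

\bibitem{Wb} P. D. Welch, Bounding lemmata for non-deterministic halting times of transfinite Turing machines, \emph{Theoret. Comput. Sci.} 394 (2008), 223--228.

\bibitem{Wc} P. D. Welch, Characteristics of discrete transfinite time Turing machine models: halting times, stabilization times, and normal form theorems, \emph{Theoret. Comput. Sci.} 410 (2009), 426--442.

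\bibitem{Wv} P. D. Welch, Characterisations of variant transfinite computational models: infinite time Turing, ordinal time Turing, and Blum--Shub--Smale machines, arXiv:2012.08001.

\end{thebibliography}
\end{document}
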